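\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\EXP{\mathbb{E}}
\newcommand\PR{\mathbb{P}}
\newcommand\IND{\mathbf{1}}
\newcommand\reals{\mathbb{R}}
\newcommand\integers{\mathbb{Z}}
\newcommand\XX{\mathbb{X}}

\begin{document}

\title{Distortion-transmission trade-off for vector Markov sources: an exact solution, a counterexample, and a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov source is to be reconstructed in real time while the expected number of transmissions is limited. For symmetric scalar sources, the optimal trade-off is known to be achieved by a threshold transmitter and a Kalman-like estimator. We study the vector problem, for both discounted and long-term average costs. First, we determine the distortion-transmission function and the optimal strategies for a class that includes multidimensional lattice walks, walks on finite cycles, Gaussian random walks with any covariance and any quadratic distortion, and standard Gauss-Markov sources with any normal dynamics matrix. Second, we show that the result does not extend to all matrices. In every dimension $n\ge2$ there is a Gauss-Markov source, with standard noise and squared error, for which the Kalman-like estimator is strictly suboptimal. Third, we show that the loss is universally bounded. For every Gauss-Markov source and quadratic distortion, the Kalman-like estimator matches the optimal distortion if it is allowed twice as many transmissions.
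\end{abstract}

\begin{IEEEkeywords}
Real-time communication, remote estimation, signaling, optimal stopping, polarization.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Motivation and literature overview}

A battery powered sensor that pays for every packet will often stay silent. Since the sensor sees the source before it decides, its silence is informative. A receiver could ignore this information and propagate the last received value through the source dynamics. This is the \emph{Kalman-like} estimator. Once it is fixed, the design of the transmitter is a Markov decision problem~\cite{XH}. The main difficulty is to decide whether fixing it costs anything.

For scalar sources with symmetric unimodal noise, it does not. Finite horizon results of this type were obtained in~\cite{LM,MH,NBTV}, building in part on the majorization method of~\cite{HMY}. In~\cite{CM14}, Chakravorty and Mahajan characterized the infinite horizon distortion-transmission function of a symmetric walk on $\integers$. It is piecewise linear, and its vertices are the performances of threshold strategies. They assumed a growth condition on the distortion and monotonicity of certain Lagrange multipliers, labeled (A3) and (A4) there, and asked about finite alphabets. In~\cite{CM17}, they dispensed with (A4) and treated scalar autoregressive sources. A recent treatment of the scalar control problem is~\cite{EKE}.

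Less is known for vector sources. In~\cite[Sec.~V]{NBTV}, the Kalman-like estimator is shown to be optimal when the noise is isotropic Gaussian, the distortion is squared error, and the dynamics matrix is a multiple of an orthogonal matrix. In that case the problem is radially symmetric. In~\cite{PM}, the structure of jointly optimal strategies for multidimensional linear processes is listed as unanswered. In~\cite{SBHJ}, global optimality of a symmetric trigger with a linear estimator is asserted for arbitrary matrices, in a finite horizon control model with a one-step delay. We do not use that assertion, and we show that its counterpart for estimation is false (Theorem~\ref{thm:counter} and Remark~\ref{rem:delay}).

\subsection{Contributions}

We extend the main theorem of~\cite{CM14} to vector sources that need not be radially symmetric, including sources on finite cycles, with no growth or monotonicity assumption (Theorem~\ref{thm:exact}). The natural conjecture is that the Kalman-like estimator is optimal for \emph{every} Gauss-Markov source. We disprove it in every dimension $n\ge2$ (Theorem~\ref{thm:counter}). We then show that it holds up to a factor of two in the number of transmissions (Theorem~\ref{thm:two}).

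Several of our tools are borrowed. Renewal cycles and two-player stopping problems appear in~\cite{CM14,CM17,PM}. Our transmission rule is a Gittins index rule~\cite{GGW}. Two-point rearrangement, or polarization, was used for exit times in~\cite{BS} and for the effect of a drift on the Wiener sausage in~\cite{PS}. Rotating two independent copies is a standard device for Gaussian extremal problems; see, e.g.,~\cite{GN}.

\subsection{Notation}

We write $x^+=\max\{x,0\}$, $s\wedge t=\min\{s,t\}$, and $X_{0:t}=(X_0,\dots,X_t)$. The cycle of length $q$ is $\integers_q$. The symbol $|x|$ denotes the Euclidean norm on $\reals^n$ and $\integers$, and the distance to $0$ along the cycle on $\integers_q$. The $\mathcal N(0,\sigma^2)$ density is $\varphi_\sigma$. Monotonicity is meant in the weak sense, and $1/(1-\beta)=\infty$ when $\beta=1$.

\section{Problem formulation}

\subsection{The communication system}

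Let $\XX=\XX_1\times\dots\times\XX_\nu$, where each factor is a Euclidean space, $\integers$, or a cycle. The source is
\[
X_0=0,\qquad X_{t+1}=AX_t+W_{t+1},
\]
where $A$ is linear and the $W_t$ are i.i.d. The transmitter chooses $U_t=f_t(X_{0:t},\omega)\in\{0,1\}$. The receiver observes $Y_t=X_t$ if $U_t=1$ and a blank otherwise, and outputs $\hat X_t=g_t(Y_{0:t},\omega)$. Here $\omega$ is a shared random seed, independent of the source. The distortion is $d(X_t-\hat X_t)$, where $d\colon\XX\to[0,\infty)$ is measurable and $d(0)=0$.

The Kalman-like estimator $g^\circ$ sets $\hat X_0=0$ and, for $t\ge1$, sets $\hat X_t=X_t$ if $U_t=1$ and $\hat X_t=A\hat X_{t-1}$ otherwise.

The exact solution uses the following assumptions.
\begin{enumerate}
\item[\textbf{(H1)}] $A=\operatorname{diag}(A_1,\dots,A_\nu)$. On a Euclidean factor, $A_i$ is a real multiple of an orthogonal matrix. On a discrete factor, $A_i\in\{0,1,-1\}$.
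\item[\textbf{(H2)}] $W_t$ has a density $p(w)$, with respect to the product of Lebesgue and counting measures, that depends only on $(|w_1|,\dots,|w_\nu|)$ and is decreasing in each argument.
\item[\textbf{(H3)}] $d(e)$ depends only on $(|e_1|,\dots,|e_\nu|)$ and is increasing in each argument.
\end{enumerate}
The coordinates of the noise need not be independent, and $d$ need not be additive. The model of~\cite{CM14} is the case $\XX=\integers$, $A=1$.

We call the system \emph{Gauss-Markov} if $\XX=\reals^n$, $W_t\sim\mathcal N(0,\Sigma)$, and $d(e)=e^\intercal Qe$ with $\Sigma,Q\succeq0$.

\subsection{The optimization problems}

For $\beta\in(0,1)$, let
\[
D_\beta(f,g)=(1-\beta)\EXP\sum_{t\ge0}\beta^td(X_t-\hat X_t),\qquad
N_\beta(f,g)=(1-\beta)\EXP\sum_{t\ge0}\beta^tU_t .
\]
For $\beta=1$, let $D_1$ and $N_1$ be the upper limits of the corresponding expected time averages. For $\alpha>0$, define
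\[
D^*_\beta(\alpha)=\inf\{D_\beta(f,g):N_\beta(f,g)\le\alpha\},\qquad
D^\circ_\beta(\alpha)=\inf\{D_\beta(f,g^\circ):N_\beta(f,g^\circ)\le\alpha\}.
\]
The first is the \emph{distortion-transmission function}. Both vanish for $\alpha\ge\beta$, since one may then transmit at every $t\ge1$.

\subsection{The main results}

Let $Pu(x)=\EXP\,u(Ax+W_1)$. For $c\ge0$, define
\[
G^{(0)}_c=c-d,\qquad G^{(T+1)}_c=c-d+\beta P\big[(G^{(T)}_c)^+\big],\qquad G_c=\lim_{T\to\infty}G^{(T)}_c .
\]
The limit is increasing. Put
\[
\Lambda^\circ(c)=G_c(0),\qquad \bar c=\sup\{c:\Lambda^\circ(c)<\infty\},\qquad \gamma(x)=\inf\{c\ge0:G_c(x)>0\}.
\]
If $\beta<1$, then $\bar c=\infty$. The \emph{index strategy} $f^{(c,\theta)}$ is silent at $t=0$. At $t\ge1$ it computes $E_t=X_t-A\hat X_{t-1}$. It is silent if $\gamma(E_t)<c$, transmits if $\gamma(E_t)>c$, and transmits with probability $\theta$ if $\gamma(E_t)=c$.

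\begin{theorem}\label{thm:exact}
Assume (H1)--(H3), and let $\beta\in(0,1]$.
\begin{enumerate}
\item For every $\alpha>0$,
\begin{equation}\label{eq:main}
D^*_\beta(\alpha)=D^\circ_\beta(\alpha)=\max_{c\ge0}\big\{c-(\alpha+1-\beta)\Lambda^\circ(c)\big\}.
\end{equation}
\item For $c<\bar c$ and $\theta\in[0,1]$, the pair $(f^{(c,\theta)},g^\circ)$ is optimal for the constraint $N_\beta(f^{(c,\theta)},g^\circ)$. Conversely, if $\alpha\le\beta$ and $c<\bar c$ is a maximizer in~\eqref{eq:main}, then $N_\beta(f^{(c,\theta)},g^\circ)=\alpha$ for some $\theta$.
\item If $\XX$ is discrete and $d$ has finite sublevel sets, then the portion of the curve described in part~2) is piecewise linear, and its vertices are achieved by deterministic index strategies.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:normal}
Theorem~\ref{thm:exact} applies to a Gauss-Markov system with $\Sigma\succ0$ whenever $\tilde A=\Sigma^{-1/2}A\Sigma^{1/2}$ is normal and commutes with $\tilde Q=\Sigma^{1/2}Q\Sigma^{1/2}$. In particular, it applies to every normal $A$ when $\Sigma=Q=I$, and to every $\Sigma\succ0$ and $Q\succeq0$ when $A$ is a multiple of $I$.
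\end{corollary}
\begin{proof}
Whiten the noise. Each eigenspace of $\tilde Q$ is invariant under $\tilde A$ and $\tilde A^\intercal$. It therefore splits orthogonally into lines and planes on which $\tilde A$ is a multiple of an orthogonal map. Take these as the factors.
\end{proof}

The next corollary is the characterization of~\cite{CM14}, with (A3) and (A4) removed. In fact, (A4) becomes a conclusion.

\begin{corollary}\label{cor:scalar}
Let $\XX=\integers$, $A=1$, $p(1)>0$, and $d\not\equiv0$, and assume (H2) and (H3). For $k\ge1$, let $(N^{(k)},D^{(k)})$ be the performance, with $g^\circ$, of the strategy that transmits when $|E_t|\ge k$. For every $\beta\in(0,1]$, the function $D^*_\beta$ on $(0,N^{(1)}]$ is the linear interpolation of these points. The slope between points $k$ and $k+1$ is $-\Lambda^\circ(\gamma(k))$, and $\Lambda^\circ(\gamma(k))$ is increasing in $k$.
\end{corollary}

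Normality cannot be dropped from Corollary~\ref{cor:normal}.

\begin{theorem}\label{thm:counter}
For every $n\ge2$ and $\beta\in(0,1]$, there is an $n\times n$ matrix $A$ such that the Gauss-Markov system with $\Sigma=Q=I$ satisfies $D^*_\beta(\alpha)<D^\circ_\beta(\alpha)$ for some $\alpha\in(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:two}
For every Gauss-Markov system, every $\beta\in(0,1]$, and every $\alpha>0$,
\[
D^\circ_\beta(2\alpha)\le D^*_\beta(\alpha)\le D^\circ_\beta(\alpha).
\]
\end{theorem}

\section{Proof of the main results}

In Sec.~\ref{sec:lag}, we reduce the problem, for any source, to a stopping problem in which the receiver chooses a deterministic sequence of offsets. In Sec.~\ref{sec:finite}, we show that offsets are useless under (H1)--(H3). Sec.~\ref{sec:constrained} completes the proof of Theorem~\ref{thm:exact}, and Sec.~\ref{sec:two} proves Theorem~\ref{thm:two}. Theorem~\ref{thm:counter} is proved in Sec.~\ref{sec:example}.

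\subsection{Lagrange relaxation over one cycle}\label{sec:lag}

A \emph{cycle} consists of offsets $m=(m_t)_{t\ge1}$ in $\XX$ and a stopping time $\tau\ge1$ of the source. Define
\[
M(\tau)=\EXP\sum_{t=0}^{\tau-1}\beta^t,\qquad L(m,\tau)=\EXP\sum_{t=1}^{\tau-1}\beta^td(X_t-m_t),
\]
\[
\Lambda_T(c;m)=\sup_{\tau\le T+1}\{cM(\tau)-L(m,\tau)\},\qquad \Lambda(c)=\sup_{T,m}\Lambda_T(c;m).
\]
Independent randomization of $\tau$ does not increase these suprema, as one sees by conditioning on it. By backward induction, $\Lambda_T(c;0)=G_c^{(T)}(0)$. Hence $\Lambda^\circ(c)=\sup_T\Lambda_T(c;0)$.

Cycles can be repeated independently. After a transmission at time $s$, the process $X_{s+t}-A^tX_s$ is a fresh copy of the source. The transmitter applies $\tau$ to this copy, and the receiver outputs $A^tX_s+m_t$ until the next transmission. Suppose that $M<\infty$. Summing a geometric series (for $\beta<1$) or using the renewal reward theorem (for $\beta=1$) gives
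\begin{equation}\label{eq:renewal}
D_\beta=L/M,\qquad N_\beta+1-\beta=1/M .
\end{equation}
The same holds if each cycle is drawn at random using $\omega$.

\begin{proposition}\label{prop:dual}
For every source and every $\alpha>0$,
\[
D^*_\beta(\alpha)=\max_{c\ge0}\{c-(\alpha+1-\beta)\Lambda(c)\},\qquad
D^\circ_\beta(\alpha)=\max_{c\ge0}\{c-(\alpha+1-\beta)\Lambda^\circ(c)\}.
\]
Moreover, $D^*_\beta=D^\circ_\beta$ on $(0,1)$ if and only if $\Lambda=\Lambda^\circ$.
\end{proposition}
This is proved in Appendix~\ref{app:dual}.

\subsection{Finite horizon setup and the structure of the optimal estimator}\label{sec:finite}

Assume (H1)--(H3). For $h\in\XX_i\setminus\{0\}$, let $\rho_h$ be the reflection that exchanges $0$ and $h$. On a Euclidean factor it is the reflection in the perpendicular bisector. On a discrete factor it is $x\mapsto h-x$. Let $H_h=\{x:|x|\le|x-h|\}$, and note that $0\in H_h$.

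The map $\rho_h$ is a measure preserving isometric involution. The sets $H_h$ and $\rho_hH_h$ cover $\XX_i$ and meet in the fixed points of $\rho_h$. Furthermore,
\begin{equation}\label{eq:half}
|x-y|\le|x-\rho_hy|\qquad\text{for }x,y\in H_h .
\end{equation}
For a cycle, these facts follow from the planar case by drawing it as a regular polygon.

Fix $T$, $i$, $s\le T$, and $h$. For $0\le t\le T$, put $h_t=A_i^{t-s}h$ if $A_i\neq0$, and $h_t=h$ if $A_i=0$. Let $\rho_t$ act on $\XX$ by applying $\rho_{h_t}$ to the $i$-th coordinate, and let $H_t=\{x\in\XX:x_i\in H_{h_t}\}$. For real functions on $\XX$, write $u\preceq_tv$ if, for all $x\in H_t$,
\begin{equation}\label{eq:order}
u(x)\le v(x),\qquad u(\rho_tx)\le v(x),\qquad u(x)+u(\rho_tx)\le v(x)+v(\rho_tx).
\end{equation}
Given offsets $m$, put $m_0=0$ and define
\[
\Gamma^m_T=c-d(\cdot-m_T),\qquad \Gamma^m_t=c-d(\cdot-m_t)+\beta P[(\Gamma^m_{t+1})^+],
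\]
so that $\Lambda_T(c;m)=\Gamma^m_0(0)$.

\begin{lemma}\label{lem:polar}
Let $m'_t=m_t$ if $m_t\in H_t$, and $m'_t=\rho_tm_t$ otherwise. Then $\Gamma^m_t\preceq_t\Gamma^{m'}_t$ for $0\le t\le T$.
\end{lemma}
This is proved in Appendix~\ref{app:polar}.

\begin{proposition}\label{prop:zero}
Under (H1)--(H3), $\Lambda_T(c;m)\le\Lambda_T(c;0)$ for all $T$, $c$, and $m$. Hence $\Lambda=\Lambda^\circ$.
\end{proposition}
\begin{proof}
Suppose that the $i$-th coordinate $h$ of some $m_s$ is nonzero, and apply Lemma~\ref{lem:polar} with these $i$, $s$, and $h$. Since $0\in H_0$, we get $\Lambda_T(c;m)\le\Lambda_T(c;m')$. The $i$-th coordinate of $m'_s$ is zero, and every coordinate that was zero in $m$ is still zero in $m'$. After at most $\nu T$ such steps, all offsets vanish.
\end{proof}

Propositions~\ref{prop:dual} and~\ref{prop:zero} prove part~1) of Theorem~\ref{thm:exact}.

\subsection{The constrained optimization problem}\label{sec:constrained}

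We continue to assume (H1)--(H3). Starting the source at $x$ amounts to using the offsets $-A^tx$. Hence
\begin{equation}\label{eq:bounded}
G_c(x)\le\Lambda(c)-d(x)=\Lambda^\circ(c)-d(x).
\end{equation}
As a function of $c$, $G_c(x)$ is a supremum of affine functions with slope at least one, and $G_0(x)\le0$. It is therefore continuous and strictly increasing on $[0,\bar c)$. For $c$ in this range, $G_c(x)>0$ exactly when $\gamma(x)<c$, and $G_c(x)<0$ exactly when $\gamma(x)>c$.

Call a possibly randomized and unbounded stopping time $\tau\ge1$ \emph{$c$-admissible} if it continues whenever $\gamma(X_t)<c$ and stops whenever $\gamma(X_t)>c$.

\begin{lemma}\label{lem:verify}
If $c<\bar c$ and $\tau$ is $c$-admissible, then $M(\tau)<\infty$ and $cM(\tau)-L(0,\tau)=\Lambda^\circ(c)$. Repeating $\tau$ with the estimator $g^\circ$ gives
\begin{equation}\label{eq:line}
D_\beta=c-(N_\beta+1-\beta)\Lambda^\circ(c).
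\end{equation}
\end{lemma}
\begin{proof}
By monotone convergence, $G_c=c-d+\beta P[G_c^+]$. For $t\ge1$, we have $G_c^+(X_t)=G_c(X_t)$ on $\{\tau>t\}$ and $G_c^+(X_t)=0$ on $\{\tau=t\}$. Iterating gives
\[
\Lambda^\circ(c)=cM(\tau\wedge T)-L(0,\tau\wedge T)+\beta^T\EXP[G_c^+(X_T);\tau\ge T].
\]
By~\eqref{eq:bounded}, the last term is at most $\beta^T\PR(\tau\ge T)\Lambda^\circ(c)$. In particular, $cM(\tau\wedge T)-L(0,\tau\wedge T)\ge0$. For $c<c'<\bar c$, it follows that $(c'-c)M(\tau\wedge T)\le\Lambda^\circ(c')$. Thus $M(\tau)<\infty$, and so $\beta^T\PR(\tau\ge T)\to0$. Let $T\to\infty$ and use~\eqref{eq:renewal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}, parts 2) and 3)]
The first transmission time $\tau_{c,\theta}$ of $f^{(c,\theta)}$ is $c$-admissible. So optimality follows from~\eqref{eq:line} and~\eqref{eq:main}.

Now let $\mu=1/(\alpha+1-\beta)\ge1$, and let $c^*<\bar c$ maximize $c\mu-\Lambda^\circ(c)$. By Lemma~\ref{lem:verify}, $M(\tau_{c,\theta})$ is a subgradient of $\Lambda^\circ$ at $c$. Since $\mu$ is a subgradient at $c^*$, we have $M(\tau_{c,1})\le\mu$ for $c<c^*$, and $M(\tau_{c,0})\ge\mu$ for $c^*<c<\bar c$. Also, $\tau_{c,1}\uparrow\tau_{c^*,1}$ as $c\uparrow c^*$, and $\tau_{c,0}\downarrow\tau_{c^*,0}$ as $c\downarrow c^*$. Therefore
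\[
M(\tau_{c^*,1})\le\mu\le M(\tau_{c^*,0}).
\]
If $c^*=0$, the left inequality holds because $\tau_{0,1}=1$. By dominated convergence, $M(\tau_{c^*,\theta})$ is continuous in $\theta$. It thus equals $\mu$ for some $\theta$, and then $N_\beta=\alpha$ by~\eqref{eq:renewal}.

For part~3), \eqref{eq:bounded} gives $\{\gamma\le c\}\subset\{d\le\Lambda^\circ(c)\}$, which is finite for $c<\bar c$. So $\gamma$ takes finitely many values in $[0,c]$, including $\gamma(0)=0$. By~\eqref{eq:line}, each value contributes a line segment as $\theta$ ranges over $[0,1]$. Any other $c$ gives an endpoint of one of these segments.
\end{proof}

Corollary~\ref{cor:scalar} is proved in Appendix~\ref{app:scalar}.

\subsection{Arbitrary Gauss-Markov sources}\label{sec:two}

The idea is to run a cycle on two independent copies of the source. In the difference of the copies, the offsets cancel. The price is that the probability of a silent run is squared, and we show that this costs at most a factor of two.

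\begin{proposition}\label{prop:two}
For a Gauss-Markov system, let $c_0\ge0$ and $\lambda=\Lambda^\circ(c_0)<\infty$. Then $\Lambda(c)\le2\lambda$ for $c=c_0+(1-\beta)\lambda$.
\end{proposition}
\begin{proof}
We show by induction on $T$ that $\Lambda_T(c;m)\le2\lambda$ for all $m$. For $T=0$, the left side is $c$, and $c\le2\lambda$ because $c_0\le\lambda$.

For $T\ge1$, fix $m$ and $\tau\le T+1$. Put $q_t=\PR(\tau>t)$, $u_0=0$, and $u_t=\EXP[d(X_t-m_t);\tau>t]$. Then $q_0=1$ and $q_{T+1}=0$. Define
\[
z_t=\sum_{s=t}^T\beta^s(cq_s-u_s)-2\lambda\beta^tq_t,\qquad z_{T+1}=0 .
\]
We must show that $z_0\le0$. Let $t\ge1$ and condition on the past at time $t$. On $\{\tau>t\}$, the remainder of the cycle is a shorter cycle with offsets $m_{t+s}-A^sX_t$, and its first reward is at most $c$. The induction hypothesis therefore gives $z_t\le0$ for $t\ge1$.

Let $(X',\tau')$ and $(X'',\tau'')$ be independent copies of $(X,\tau)$, and put $X^\pm=(X'\pm X'')/\sqrt2$. Since the noise is Gaussian, $X^+$ and $X^-$ are independent copies of the source. So $\tau'\wedge\tau''$ is a randomized stopping time of $X^-$, with the entire path of $X^+$ as the seed. We have $\PR(\tau'\wedge\tau''>t)=q_t^2$. Expanding the quadratic form gives, for $t\ge1$,
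\[
\EXP[d(X^-_t);\tau'\wedge\tau''>t]=q_tu_t-d\big(\EXP[X_t-m_t;\tau>t]\big)\le q_tu_t .
\]
Hence, by the definition of $\Lambda^\circ$,
\begin{equation}\label{eq:copies}
\sum_{t=0}^T\beta^tq_t(c_0q_t-u_t)\le\lambda .
\end{equation}

Next, using $2q_tq_{t+1}\le q_t^2+q_{t+1}^2$,
\begin{align*}
q_t(z_t-z_{t+1})&=\beta^tq_t(c_0q_t-u_t)+\lambda\beta^t\big[2\beta q_tq_{t+1}-(1+\beta)q_t^2\big]\\
&\le\beta^tq_t(c_0q_t-u_t)+\lambda\big[\beta^{t+1}q_{t+1}^2-\beta^tq_t^2\big].
\end{align*}
Sum over $t$. The last terms telescope to $-\lambda$. By~\eqref{eq:copies} and summation by parts,
\[
0\ge\sum_{t=0}^Tq_t(z_t-z_{t+1})=z_0-\sum_{t=1}^T(q_{t-1}-q_t)z_t\ge z_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The right inequality is immediate. For the left one, let $c_0$ be a maximizer in the formula for $D^\circ_\beta(2\alpha)$, and let $\lambda=\Lambda^\circ(c_0)$. By Propositions~\ref{prop:dual} and~\ref{prop:two},
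\[
D^*_\beta(\alpha)\ge c_0+(1-\beta)\lambda-2(\alpha+1-\beta)\lambda=c_0-(2\alpha+1-\beta)\lambda=D^\circ_\beta(2\alpha).\qedhere
\]
\end{proof}

\section{An example: A Gauss-Markov source for which silence should bias the estimate}\label{sec:example}

In this section we prove Theorem~\ref{thm:counter}. By Proposition~\ref{prop:dual}, it suffices to find a source with $\Lambda(c)>\Lambda^\circ(c)$ for one value of $c$.

Take parameters $a>1$, $\sigma>0$, $R>0$, and $\delta\in[0,1]$. Let $X_t=(\eta_t,\xi_t,\chi_t)\in\reals\times\reals\times\reals^{n-2}$ evolve as
\begin{equation}\label{eq:source}
\eta_{t+1}=\xi_t+\delta R\sigma Z'_{t+1},\qquad
\xi_{t+1}=R(\xi_t-a\eta_t+\sigma Z_{t+1}),\qquad
\chi_{t+1}=\delta R\sigma Z''_{t+1},
\end{equation}
where all $Z$'s are independent standard Gaussians. Let $d(\eta,\xi,\chi)=\eta^2+\delta^2\xi^2+|\chi|^2$. For $\delta>0$, in the coordinates $(\eta/\delta,\xi,\chi/\delta)/(R\sigma)$, the noise is $\mathcal N(0,I)$, the distortion is a constant multiple of $|e|^2$, and
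\[
A=\begin{bmatrix}0&1/\delta\\-aR\delta&R\end{bmatrix}\oplus0_{n-2}.
\]
Scaling $d$ scales both $D^*_\beta$ and $D^\circ_\beta$, so we may work with~\eqref{eq:source}. We take $c=1$. For $k\ge4$ and $\zeta\ge0$, let $m^\zeta$ be zero except for $m^\zeta_{k+1}=(R\zeta,0,0)$.

The mechanism is easiest to see at $\delta=0$, where the transmitter knows the next error in advance. It then tolerates a current error slightly above the threshold if the next error is below it. For large $R$, errors grow by a factor of about $a$ per step along a long silent run, so this tolerance goes unused. The offset lowers the next error on one side of the origin and raises it on the other. The first effect turns out to be of order $a-1$, and the second of order $(a-1)^2$.

To make this precise, define
\[
r(x,y)=1-x^2+\beta(1-y^2)^+,\qquad \psi(x,z)=r(x,z)^+-(1-x^2)^+,\qquad \Psi(x)=\int_\reals\psi(x,z)\,dz .
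\]
Let $y_0=0$, let $y_t=ay_{t-1}+\sigma Z_t$ for $1\le t\le k-2$, and let $y_{k-1}=ay_{k-2}+\zeta+\sigma Z_{k-1}$. Put
\[
J_k(\zeta)=\EXP\Big[\Psi(y_{k-1})\prod_{t=1}^{k-1}\IND\{r(y_{t-1},y_t)>0\}\Big],\qquad \kappa=\varphi_\sigma(0),\qquad b=4\kappa/R .
\]

\begin{lemma}\label{lem:expand}
Fix $a$, $\sigma$, $k$, and $\zeta$.
\begin{enumerate}
\item If $b\le1/3$, then $\Lambda^\circ(1)\le\Lambda_{k+1}(1;0)+2b^{k+1}$ for every $\delta\in[0,1]$.
\item If $\delta=0$, then $\Lambda_{k+1}(1;m^\zeta)=\Lambda_k(1;0)+\kappa\beta^kR^{-k}\big(J_k(\zeta)+o(1)\big)$ as $R\to\infty$.
\end{enumerate}
\end{lemma}
This is proved in Appendix~\ref{app:expand}.

\begin{lemma}\label{lem:gain}
There exist $a$, $\sigma$, $k$, and $\zeta$ such that $J_k(\zeta)>J_k(0)$.
\end{lemma}
\begin{proof}
Fix $a>1$ and $\zeta$. Choose $\sigma^2=(a^2-1)/(a^{2(k-2)}-1)$, so that $S=y_{k-2}$ is standard Gaussian. For $t\le k-2$,
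\[
\big|y_t-a^{t-k+2}S\big|=\sigma\Big|\sum_{j=t+1}^{k-2}a^{t-j}Z_j\Big|\le\frac{\sigma}{a-1}\max_{j\le k}|Z_j| .
\]
Since $\sigma$ is exponentially small in $k$, the right side tends to $0$ in probability as $k\to\infty$. So does $y_{k-1}-aS-\zeta$.

Thus, outside an event of vanishing probability, the following holds. If $|S|<a$, then $|y_t|<1$ for all $t\le k-3$, and the first $k-2$ indicators in $J_k$ equal one. If $|S|>a$, then $|y_{k-3}|$ and $|y_{k-2}|$ exceed one, and $r(y_{k-3},y_{k-2})<0$. The function $\Psi$ is bounded and continuous, and $s\mapsto r(s,as+\zeta)$ has finitely many zeros. Hence
\[
J_k(\zeta)\to J(\zeta):=\EXP\big[\Psi(aS+\zeta)\,\IND\{|S|<a,\ r(S,aS+\zeta)>0\}\big].
\]

Let $\Psi_0=4\beta/3$. Directly from the definition of $\psi$,
\begin{equation}\label{eq:Psi}
\Psi_0-2(x^2-1)^+\le\Psi(x)\le\Psi_0 .
\end{equation}
For $|s|\ge1$ we have $r(s,as)=1-s^2\le0$. Therefore $J(0)\le\Psi_0\PR(|S|<1)$.

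Now let $a=1+\varepsilon$ and $\zeta=4\varepsilon/\beta$, with $\varepsilon$ small. For $|s|<1$, we have $r(s,as+\zeta)>0$. For $-a<s\le-1$, we have $|as+\zeta|\le a^2-\zeta<1$, and
\[
r(s,as+\zeta)\ge1-a^2+\beta\big(1-(a^2-\zeta)^2\big)=(6-4\beta)\varepsilon+O(\varepsilon^2)>0 .
\]
So, by~\eqref{eq:Psi},
\[
J(\zeta)\ge\Psi_0\PR(-a<S<1)-2\EXP\big[((aS+\zeta)^2-1)^+;\,|S|<1\big].
\]
The last integrand is $O(\varepsilon)$, and it vanishes unless $(1-\zeta)/a<S<1$, an interval of length $O(\varepsilon)$. It follows that
\[
J(\zeta)-J(0)\ge\Psi_0\varphi_1(1)\,\varepsilon-O(\varepsilon^2).
\]
Fix $\varepsilon$ so that this is positive, and then take $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $a,\sigma,k,\zeta$ as in Lemma~\ref{lem:gain}, and let $\delta=0$. Apply part~2) of Lemma~\ref{lem:expand} with $\zeta$ and with $0$. The difference $\Lambda_{k+1}(1;m^\zeta)-\Lambda_{k+1}(1;0)$ is asymptotic to a positive multiple of $R^{-k}$, whereas $b^{k+1}=O(R^{-k-1})$. So we can fix $R$ such that $b\le1/3$ and
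\begin{equation}\label{eq:gap}
\Lambda_{k+1}(1;m^\zeta)>\Lambda_{k+1}(1;0)+2b^{k+1}.
\end{equation}
Regard all stopping times as adapted to the $Z$'s. The finitely many distortions that enter~\eqref{eq:gap} are continuous in $\delta$ in $L^1$, so both sides are continuous in $\delta$. Hence~\eqref{eq:gap} holds for some $\delta>0$. By part~1) of Lemma~\ref{lem:expand}, $\Lambda(1)>\Lambda^\circ(1)$ for this $\delta$.
\end{proof}

\begin{remark}\label{rem:delay}
The gap survives a one-step delay and a finite horizon. Let $n=2$, so that $A$ is invertible. Suppose that $X_{t+1}$ must be estimated from $Y_{0:t}$, with error weight $(AA^\intercal)^{-1}$. Writing the estimate as $A\hat x$, the expected error is a constant plus $\EXP|X_t-\hat x|^2$, which is the undelayed problem.

For a finite horizon, take $\beta=1$ and $T=k+1$, and charge $\Lambda_{T-t}(1;0)$ for a transmission at time $t$. By backward induction, the least cost under $g^\circ$ from a transmission at time $t$ onwards is $T+1-t$. The least total cost under $g^\circ$ is therefore $T+1-\Lambda_T(1;0)$. Using $m^\zeta$ in the first cycle gives $T+1-\Lambda_T(1;m^\zeta)$, which is smaller by~\eqref{eq:gap}. We have not transcribed the example to the full model of~\cite{SBHJ}, which also has control inputs and measurement noise.
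\end{remark}

\section{Conclusion}

The value of silence is determined by whether a deterministic offset can improve one optimal stopping problem. Under (H1)--(H3) it cannot. For a non-normal Gauss-Markov source it can, but never by more than doubling the number of transmissions would.

\subsection{Salient features of the optimal strategy}

In higher dimensions, the index $\gamma$ takes the place of the magnitude of the error. One function $\gamma$ serves all constraints, so the silent sets are nested.

The probability $\theta$ must be found from the equation $N_\beta=\alpha$. The linear interpolation weight used in~\cite{CM14} is correct for a single coin toss at time zero, but not for randomization at each stage. For example, take $\beta=1$ and the birth-death chain of~\cite{CM14} with $p=0.3$, for which $N^{(1)}=0.6$ and $N^{(2)}=0.15$. Suppose that we transmit with probability $1/2$ at $|e|=1$. The post-decision error is then nonzero with stationary probability $3/11$, and the rate is $39/110$ rather than $3/8$.

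\subsection{Comments on the assumptions}

Theorem~\ref{thm:exact} answers the finite alphabet question of~\cite{CM14} for cycles and their products. It does not cover a walk on a path with reflecting ends, nor the integer multipliers $|A|\ge2$ admitted in~\cite{CM17}. When $\beta=1$ and the maximizer in~\eqref{eq:main} equals $\bar c$, the formula still holds, but we do not claim that an index strategy attains it.

The matrix in Theorem~\ref{thm:counter} is unstable, and the gap that we exhibit is small. Theorems~\ref{thm:counter} and~\ref{thm:two} place the best universal factor in $(1,2]$. We have not determined its value.

\appendices

\section{Proof of Proposition~\ref{prop:dual}}\label{app:dual}

\emph{Lower bound.} Fix a strategy, a horizon $T$, and $c$ with $\Lambda(c)<\infty$. Start a cycle at time $0$ and at every $s\ge1$ with $U_s=1$. Condition on $(\omega,X_{0:s})$ at the start of a cycle. Then $X_{s+t}-A^tX_s$ is a copy of the source. The estimates that the receiver will output during silence are determined, and they define offsets $m_t=\hat X_{s+t}-A^tX_s$. The time to the next transmission, truncated at the horizon, is a bounded stopping time. Since the distortion at time $s$ is nonnegative, the conditional expectation of the sum of $\beta^t(c-d(X_t-\hat X_t))$ over this cycle is at most $\beta^s\Lambda(c)$. Therefore
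\[
\EXP\sum_{t=0}^T\beta^t\big(c-d(X_t-\hat X_t)\big)\le\Lambda(c)\Big(1+\EXP\sum_{t=1}^T\beta^tU_t\Big).
\]
Multiply by $1-\beta$ if $\beta<1$, or divide by $T+1$ if $\beta=1$, and let $T\to\infty$. This gives
\[
D_\beta\ge c-(N_\beta+1-\beta)\Lambda(c).
\]

\emph{Upper bound.} For $\mu<1/(1-\beta)$, let $\ell(\mu)$ be the infimum of $L$ over finite mixtures of bounded cycles with $M\ge\mu$. The function $\ell$ is convex, increasing, and zero for $\mu\le1$. It is finite: stop at the first $t$ with $d(X_t)>K$, or at time $T$, with $T$ and $K$ large. By definition,
\begin{equation}\label{eq:conj}
\Lambda(c)=\sup_{\mu<1/(1-\beta)}\{c\mu-\ell(\mu)\},\qquad c\ge0 .
\end{equation}
Let $\mu=1/(\alpha+1-\beta)$, and let $c\ge0$ be a subgradient of $\ell$ at $\mu$. Then $\ell(\mu)=c\mu-\Lambda(c)$. By~\eqref{eq:renewal} and the lower bound,
\[
D^*_\beta(\alpha)\le\ell(\mu)/\mu=c-(\alpha+1-\beta)\Lambda(c)\le D^*_\beta(\alpha).
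\]
This proves the first formula. The same argument with all offsets equal to zero proves the second.

Finally, as $\alpha$ ranges over $(0,1)$, $\mu$ covers $(1,1/(1-\beta))$. So $D^*_\beta$ on $(0,1)$ determines $\ell$, and hence $\Lambda$ by~\eqref{eq:conj}. In the same way, $D^\circ_\beta$ determines $\Lambda^\circ$. \qed

\section{Proof of Lemma~\ref{lem:polar}}\label{app:polar}

The lemma follows by backward induction from four properties of the order~\eqref{eq:order}.

\emph{(P1) It is preserved by sums and by multiplication by $\beta$.} This is immediate.

\emph{(P2) If $u\preceq_tv$, then $u^+\preceq_tv^+$.} The first two inequalities are clear. For the third, let $x\in H_t$. Then
\begin{align*}
u^+(x)+u^+(\rho_tx)&=\max\{0,\,u(x),\,u(\rho_tx),\,u(x)+u(\rho_tx)\}\\
&\le\max\{0,\,v(x),\,v(x)+v(\rho_tx)\}\le v^+(x)+v^+(\rho_tx).
\end{align*}

\emph{(P3) $c-d(\cdot-m_t)\preceq_tc-d(\cdot-m'_t)$.} By (H3), the pairs $\{d(x-m_t),d(\rho_tx-m_t)\}$ and $\{d(x-m'_t),d(\rho_tx-m'_t)\}$ coincide. Since $m'_t\in H_t$, \eqref{eq:half} and (H3) show that $d(x-m'_t)$ is the smaller member when $x\in H_t$.

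\emph{(P4) If $u,v$ are bounded and $u\preceq_{t+1}v$, then $Pu\preceq_tPv$.} Write $\rho=\rho_{t+1}$. Suppose first that $A_i\ne0$. By (H1), $A\rho_t=\rho A$ and $AH_t\subset H_{t+1}$. For $x\in H_t$ and $y\in H_{t+1}$, put $\pi=p(y-Ax)$ and $\pi'=p(\rho y-Ax)$. By~\eqref{eq:half} and (H2), $\pi\ge\pi'\ge0$. Also, $p(\rho y-A\rho_tx)=\pi$ and $p(y-A\rho_tx)=\pi'$. Integrating over $H_{t+1}$, with the fixed points of $\rho$ given half their weight,
\begin{align*}
Pu(x)&=\int\big[(\pi-\pi')\,u(y)+\pi'\,(u(y)+u(\rho y))\big]\,dy,\\
Pu(\rho_tx)&=\int\big[(\pi-\pi')\,u(\rho y)+\pi'\,(u(y)+u(\rho y))\big]\,dy .
\end{align*}
By~\eqref{eq:order}, each of these is at most $Pv(x)$. Their sum is $\int(\pi+\pi')(u(y)+u(\rho y))\,dy$, which is at most $Pv(x)+Pv(\rho_tx)$.

If $A_i=0$, then $Ax\in H_{t+1}$ for every $x$. The first formula then gives $Pu\le Pv$ everywhere. Neither function depends on $x_i$, so again $Pu\preceq_tPv$. \qed

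\section{Proof of Corollary~\ref{cor:scalar}}\label{app:scalar}

The function $G_c$ is even by symmetry. Apply Lemma~\ref{lem:polar} with $m=0$ and $h=2k+1$. Then $m'=0$, $k\in H_0$, and $\rho_0k=k+1$, so $G^{(T)}_c(k+1)\le G^{(T)}_c(k)$. Hence $\gamma$ is even and increasing on the nonnegative integers.

We claim that $\gamma(k)<\bar c$. For $\beta<1$ this is clear, since $\gamma(k)\le d(k)$. Let $\beta=1$. We show that $\gamma(k)<\sup d\le\bar c$.

For the second inequality, let $0\le c<c+\epsilon<\sup d$. The set $K=\{d<c+\epsilon\}$ is finite. Since the walk is nondegenerate, $\sup_xP^t\IND_K(x)\to0$. Choose $j$ such that $j^{-1}\sum_{t=1}^jP^t\IND_K\le\epsilon/(c+\epsilon)$ everywhere, and put
\[
w=(c+\epsilon)\sum_{t=0}^{j-1}(1-t/j)P^t\IND_K .
\]
Then $w$ is bounded and nonnegative, and
\[
w-Pw=(c+\epsilon)\Big(\IND_K-\frac1j\sum_{t=1}^jP^t\IND_K\Big)\ge(c+\epsilon)\IND_K-\epsilon\ge c-d .
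\]
By induction, $G^{(T)}_c\le w$ for all $T$. Hence $\Lambda^\circ(c)<\infty$.

The first inequality is clear if $d$ is unbounded. Otherwise, take $c=\sup d>0$. All rewards $c-d$ are then nonnegative, and the walk moves from $k$ to $0$ in $k$ steps with positive probability. So $G^{(k)}_c(k)>0$. By continuity, this persists for slightly smaller $c$, which proves the claim.

For $c=\gamma(k)$,
\[
\{\gamma<c\}\subset\{|e|<k\}\subset\{|e|<k+1\}\subset\{\gamma\le c\}.
\]
So the thresholds $k$ and $k+1$ are both $c$-admissible. By Lemma~\ref{lem:verify} and~\eqref{eq:main}, both performance points lie on the graph of $D^*_\beta$ and on its supporting line~\eqref{eq:line}. Since $D^*_\beta$ is convex, it agrees with that line between the two points. As $k\to\infty$, $M\to1/(1-\beta)$, so $N^{(k)}\to0$ and the segments cover $(0,N^{(1)}]$. Finally, $\Lambda^\circ$ and $\gamma$ are both increasing. \qed

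\section{Proof of Lemma~\ref{lem:expand}}\label{app:expand}

Assume $b\le1/3$, and let $\EXP_t$ denote conditional expectation given the noise up to time $t$. For offsets $m$, put
\[
F_t=1-d(X_t-m_t),\qquad V^T_t=\big(F_t+\beta\EXP_tV^T_{t+1}\big)^+\ \ (t\le T),\qquad V^T_t=0\ \ (t>T).
\]
Then $\Lambda_T(1;m)=1+\beta\EXP V^T_1$. Let $\bar\eta_t$ be the first coordinate of $X_t-m_t$, so that $F_t\le1-\bar\eta_t^2$.

\subsection{A priori bounds}

The variables $\eta_1,\dots,\eta_{t+1}$ are determined by $Z'_{t+1}$ and the noise up to time $t$. Given these, $\eta_{t+2}$ contains the independent term $R\sigma Z_{t+1}$, so it has a density bounded by $\kappa/R$. Thus the conditional probability of $\{|\bar\eta_{t+2}|<2\}$ is at most $b$.

We claim that
\begin{equation}\label{eq:apriori}
V^T_t\le3\,\IND\{|\bar\eta_t|<2\}\quad(t\le T),\qquad
\EXP_tF_{t+1}^+\le\EXP_tV^T_{t+1}\le\EXP_tF^+_{t+1}+3b\quad(t<T).
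\end{equation}
The first bound is clear for $t=T$. Let $t<T$, and suppose that it holds at all later times. Then $\EXP_tV^T_{t+2}\le3b$. Since $F_{t+1}^+\le V^T_{t+1}\le F_{t+1}^++\EXP_{t+1}V^T_{t+2}$, the second bound holds at time $t$. In particular, $\EXP_tV^T_{t+1}\le2$, so $V^T_t\le(3-\bar\eta_t^2)^+$. This completes the induction.

\subsection{Proof of part 1)}

Let $m=0$. By~\eqref{eq:apriori}, for $t<T$,
\[
0\le V^T_t-V^{T-1}_t\le\IND\{|\eta_t|<2\}\,\EXP_t\big[V^T_{t+1}-V^{T-1}_{t+1}\big].
\]
Also, $V^T_T\le\IND\{|\eta_T|<2\}$. Hence
\[
\Lambda_T(1;0)-\Lambda_{T-1}(1;0)\le\PR(|\eta_2|<2,\dots,|\eta_T|<2)\le b^{T-1}.
\]
Summing over $T\ge k+2$ gives the result.

\subsection{Proof of part 2)}

Let $\delta=0$ and $m=m^\zeta$. Then $\eta_t=\xi_{t-1}$, with $\xi_{-1}=\xi_0=0$. So $F_t=1-\xi_{t-1}^2$ for $t\le k$, and $F_{k+1}=1-(\xi_k-R\zeta)^2$. In particular, $F_{t+1}$ is known at time $t$. Put $\Delta_t=V^{k+1}_t-V^k_t\ge0$. Then
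\[
\Lambda_{k+1}(1;m^\zeta)-\Lambda_k(1;0)=\beta\EXP\Delta_1,\qquad \Delta_k=\psi(\xi_{k-1},\xi_k-R\zeta).
\]

Let $t\le k-1$ and $r_t=r(\xi_{t-1},\xi_t)$. By~\eqref{eq:apriori}, both $F_t+\beta\EXP_tV^k_{t+1}$ and $F_t+\beta\EXP_tV^{k+1}_{t+1}$ lie in $[r_t,r_t+3b]$. They differ by $\beta\EXP_t\Delta_{t+1}$. Taking positive parts,
\[
\IND\{r_t>0\}\,\beta\EXP_t\Delta_{t+1}\le\Delta_t\le\IND\{r_t>-3b\}\,\beta\EXP_t\Delta_{t+1}.
\]
Therefore $\beta^kI(0)\le\beta\EXP\Delta_1\le\beta^kI(3b)$, where
\[
I(v)=\EXP\Big[\psi(\xi_{k-1},\xi_k-R\zeta)\prod_{t=1}^{k-1}\IND\{r_t>-v\}\Big].
\]

The density of $(\xi_1,\dots,\xi_k)$ is
\[
R^{-k}\prod_{t=1}^k\varphi_\sigma(\xi_t/R-\xi_{t-1}+a\xi_{t-2}).
\]
Substitute $\xi_k=R\zeta+z$. For $0\le v\le1$, the integrand of $I(v)$ is bounded, and it vanishes unless $|z|<1$ and $|\xi_1|,\dots,|\xi_{k-1}|<2$. On this bounded set, $R^k$ times the density converges uniformly, as $R\to\infty$, to
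\[
\kappa\,\varphi_\sigma(\xi_{k-1}-a\xi_{k-2}-\zeta)\prod_{t=1}^{k-2}\varphi_\sigma(\xi_t-a\xi_{t-1}).
\]
This is $\kappa$ times the density of $(y_1,\dots,y_{k-1})$, and it does not depend on $z$. The sets $\{r_t=0\}$ have Lebesgue measure zero, and $b\to0$. By dominated convergence, both $R^kI(0)$ and $R^kI(3b)$ tend to $\kappa J_k(\zeta)$. \qed

\end{document}
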